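\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ricci-flat metrics on canonical bundles]{A short construction of Ricci-flat K\"ahler metrics on canonical bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of Bielawski's theorem that a real-analytic K\"ahler metric on $X$ has an essentially unique circle-invariant Ricci-flat K\"ahler extension near the zero section of $K_X$. After a dilation of the fibres, the K\"ahler potential is found by one application of the implicit function theorem. \end{abstract}

\maketitle

Calabi \cite{Cal} constructed Ricci-flat K\"ahler metrics on the canonical bundle $K_X$ of a K\"ahler-Einstein manifold $X$ by solving an ordinary differential equation. Bielawski \cite{Biel} showed that, near the zero section, the Einstein condition can be replaced by real-analyticity, in parallel with the results of Feix \cite{Feix} and Kaledin \cite{Kal} on cotangent bundles. His proof takes the moment map as a coordinate. The Pedersen-Poon equations \cite{PP} then give a singular Cauchy problem, which he solves by extending a theorem of G\'erard and Tahara \cite{GT} to certain systems. After that, the metric has to be continued across the fixed points of the circle and the line bundle has to be identified.

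The purpose of this note is to give a proof which needs none of these steps. By an {\em extension} of the metric of $X$ we mean a Ricci-flat K\"ahler metric on an invariant neighbourhood of $X$ in $K_X$ which restricts to the given metric on $X$ and is preserved by the standard $S^1$-action. We identify extensions which agree near $X$. An extension induces a hermitian metric on the normal bundle of $X$, which is $K_X$. We call the extension {\em normalized} if this is the hermitian metric determined by the K\"ahler metric of $X$.

\begin{theorema} The metric of a real-analytic K\"ahler manifold $X$ has exactly one normalized extension. Every other extension is, locally over $X$, the pullback of this one under multiplication of the fibres by a nowhere vanishing holomorphic function. The $S^1$-action is Hamiltonian for every extension. \label{main}\end{theorema}

This is Theorem 1 of \cite{Biel}, with the meaning of uniqueness spelled out. Some normalization is needed, since dilating the fibres takes extensions to extensions. The proof classifies all extensions globally as well (Remark \ref{all}).

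We solve the Monge-Amp\`ere equation directly on $K_X$. Expanding a potential in the variable normal to a divisor is an established approach: Arezzo and Tian \cite[Theorem 3.2]{AT} use it for the homogeneous equation, and Bahraini \cite[Theorem 2]{Bah} states a local existence and uniqueness theorem for an analytic right-hand side. Locally our equation is a nonlinear Goursat problem, for which there is a general theory going back to Lednev. From that theory we borrow two ideas: G\aa rding's majorant \cite{Gar}, which gives the norm in the appendix, and the use of Banach algebras of power series, as in Wagschal \cite{Wag}. No result of these papers is assumed. Our observation is that, in this norm, the rescaled Monge-Amp\`ere operator is a continuous polynomial map which reduces to multiplication by an invertible function when the scale is zero. Convergence then requires no estimates on the solution.

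\section{Proof of Theorem 1}

Let $\omega_X=i\sum h_{j\bar k}\,dz_j\wedge d\bar z_k$ be the K\"ahler form of $X$ and let $\pi:K_X\to X$ be the projection. We give the point $w\,dz_1\wedge\dots\wedge dz_n$ of $K_X$ the coordinates $(z,w)$. A change of the coordinates $z$ divides $w$ by its Jacobian, so the resulting change of $(z,w)$ has Jacobian $1$. Hence the determinant of the coefficient matrix of a real $(1,1)$-form $\omega$ on $K_X$ is a well-defined function $\det\omega$. A K\"ahler form $\omega$ has Ricci form $-i\partial\bar\partial\log\det\omega$, so it is Ricci-flat precisely when $\log\det\omega$ is pluriharmonic.

Fix a real pluriharmonic function $F$ on $X$; the normalized extension will correspond to $F=0$. For $\omega=\pi^\ast\omega_X+i\partial\bar\partial\varphi$, the equation $\det\omega=e^F$ reads
\begin{equation}
\det\begin{pmatrix} h_{j\bar k}+\varphi_{z_j\bar z_k} & \varphi_{z_j\bar w}\\ \varphi_{w\bar z_k} & \varphi_{w\bar w}\end{pmatrix}=e^{F(z)}.
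\label{MA}\end{equation}
Call an open subset of $K_X$ a {\em tube} if each of its nonempty fibres is a disc centred at $0$, possibly of infinite radius. Unions and finite intersections of tubes are tubes. By a {\em solution} we mean a real-valued, real-analytic, $S^1$-invariant function $\varphi$ on a tube which vanishes for $w=0$ and satisfies \eqref{MA}. This notion does not depend on the coordinates. The Taylor series of a solution along the fibres has the form $\sum_{m\geq 1}\varphi_m(z)|w|^{2m}$.

\begin{lemma} Two solutions agree wherever both are defined. \label{unique}\end{lemma}
\begin{proof} Otherwise, by analyticity on each disc, their difference has an expansion $a(z)|w|^{2m}+O(|w|^{2m+2})$ over some chart, with $m\geq 1$ and $a\not\equiv 0$. Up to $O(|w|^{2m-1})$, the two matrices in \eqref{MA} then differ only in the lower right entry, and there by $m^2a|w|^{2m-2}$. The cofactor of this entry is $\det h+O(|w|^2)$. Since the determinants are equal,
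$$0=m^2a\,(\det h)\,|w|^{2m-2}+O(|w|^{2m-1}),$$
which forces $a\equiv 0$. \end{proof}

For existence we regard complex-valued real-analytic germs at $0\in\mathbb C^{n+1}$ as convergent power series in $z,\bar z,w,\bar w$. On these, $\partial_w\partial_{\bar w}$ has the right inverse $T$ given termwise by
$$T\bigl(c(z,\bar z)\,w^p\bar w^q\bigr)=c(z,\bar z)\,\frac{w^{p+1}\bar w^{q+1}}{(p+1)(q+1)}.$$
The following elementary fact is checked in the appendix.

\begin{lemma} Any finite set of convergent power series lies in a Banach algebra $A$ of convergent power series with the following properties: each Taylor coefficient is a continuous functional on $A$, and $DT$ is a bounded operator on $A$ for each second-order partial derivative $D$. \label{algebra}\end{lemma}

\begin{proposition} There is a solution near every point of $X$. \label{exists}\end{proposition}
\begin{proof} Centre the coordinates at the point and choose $A$ containing $e^F$, $1/\det h$ and all the $h_{j\bar k}$. The real-valued $S^1$-invariant elements of $A$ form a closed real subalgebra $B$. For $\epsilon\in\mathbb R$ and $u\in B$ put
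\begin{equation}
P(\epsilon,u)=\det\begin{pmatrix} h_{j\bar k}+\epsilon^2(Tu)_{z_j\bar z_k} & \epsilon\,(Tu)_{z_j\bar w}\\ \epsilon\,(Tu)_{w\bar z_k} & u\end{pmatrix}.
\label{P}\end{equation}
As $Tu$ is real and invariant, this matrix is hermitian, and a rotation of $w$ conjugates it by a diagonal matrix. Its determinant is therefore real and invariant. By Lemma \ref{algebra}, $P:\mathbb R\times B\to B$ is a continuous polynomial map, hence smooth. Moreover,
$$P(0,u)=(\det h)\,u$$
is a linear automorphism of $B$. The implicit function theorem, applied at the point $(0,e^F/\det h)$, gives $\epsilon>0$ and $u\in B$ with $P(\epsilon,u)=e^F$. On a small polydisc define
$$\varphi(z,w)=\epsilon^2\,(Tu)(z,w/\epsilon).$$
This function is real-analytic, real and invariant, and it vanishes for $w=0$. Its matrix \eqref{MA} at $(z,w)$ is the matrix \eqref{P} at $(z,w/\epsilon)$. Since $F$ does not depend on $w$, $\varphi$ is a solution. \end{proof}

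By Lemma \ref{unique} these local solutions fit together to a solution $\varphi$ on a tube containing $X$. Put
$$\omega_F=\pi^\ast\omega_X+i\partial\bar\partial\varphi.$$
This form is closed and invariant, and it restricts to $\omega_X$. At $w=0$ its matrix is block diagonal, with blocks $h$ and $\varphi_1=e^F/\det h$. It is thus positive along $X$, and it stays positive on each disc because its determinant never vanishes. As $\log\det\omega_F=F$ is pluriharmonic, $\omega_F$ is an extension. It induces the metric $e^F|w|^2/\det h$ on the normal bundle, so it is normalized exactly when $F=0$.

The circle action is generated by $\xi=i(w\partial_w-\bar w\partial_{\bar w})$. The function $\mu=w\varphi_w$ is globally defined, and it is real because $\varphi$ is invariant. Cartan's formula for the invariant form $i\partial\varphi$ gives
$$\iota_\xi\omega_F=-\iota_\xi\, d(i\partial\varphi)=d\bigl(\iota_\xi\, i\partial\varphi\bigr)=-d\mu,$$
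so the action is Hamiltonian.
\medskip

Next we show that an arbitrary smooth extension $\omega$ is one of the $\omega_F$. We may assume that it is defined on a tube. The pluriharmonic function $\log\det\omega$ is harmonic and rotation-invariant on each disc, hence constant there. It is therefore the pullback of a pluriharmonic function $F$ on $X$. On a polydisc centred at a point of $X$, write $\omega=i\partial\bar\partial\Phi$ with $\Phi$ real, and average $\Phi$ over the circle. Since $\Phi(z,0)$ is a potential for $\omega_X$, the invariant function $\psi=\Phi(z,w)-\Phi(z,0)$ satisfies $\omega=\pi^\ast\omega_X+i\partial\bar\partial\psi$. Thus $\psi$ vanishes for $w=0$ and satisfies \eqref{MA}, which is elliptic at $\psi$ because $\omega>0$.

We now use the classical regularity theorem \cite{Hopf,Mor}: a smooth solution of a real-analytic second-order equation, elliptic at that solution, is real-analytic. (This is the analyticity of Ricci-flat metrics, also invoked in \cite{Biel}; it plays no part in existence.) So $\psi$ is a solution in our sense, and Lemma \ref{unique} gives $\omega=\omega_F$ near $X$. In particular $\omega_0$ is the only normalized extension.

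Finally, locally on $X$ we have $F=\log|f|^2$ with $f$ holomorphic and nowhere zero. The map $(z,w)\mapsto(z,f(z)w)$ fixes $X$, commutes with the circle action and has Jacobian $f$. It pulls $\omega_0$ back to an extension with determinant $|f|^2=e^F$, and we have just seen that this must be $\omega_F$. This completes the proof of Theorem \ref{main}.

\begin{remark} We have shown that $F\mapsto\omega_F$ is a bijection from the real pluriharmonic functions on $X$ onto the extensions. If $X$ is compact, or if $H^1(X,\mathbb R)=0$, then $f$ exists globally, and the extension is unique up to an automorphism of the line bundle $K_X$. For any $X$, multiplication by $f$ covers the identity and respects the moment maps vanishing on $X$. Hence all extensions have the same quotient metrics and the same length of $\xi$, as functions of $z$ and $\mu$. This is the uniqueness given by the Cauchy problem in \cite{Biel}. \label{all}\end{remark}

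\section{Examples}

The first example shows that the word ``locally'' cannot be removed from Theorem \ref{main}. Let $X=\mathbb C^\ast$ with $h=1$, and let $F=a\log|z|^2$ with $a\in\mathbb R$. The solution is $\varphi=|z|^{2a}|w|^2$, and $\omega_F$ is the Euclidean metric in the local coordinates $(z,z^aw)$. Continuation around the unit circle of $X$ multiplies the parallel form $d(z^aw)$ by $e^{2\pi ia}$. For $a\notin\mathbb Z$ the holonomy is therefore nontrivial on every neighbourhood of $X$, and $\omega_F$ is not isometric to $\omega_0$.

The second example recovers the metrics of Calabi \cite{Cal} and of Hwang and Singer \cite{HS}. Suppose that the Ricci form $\rho$ of $X$ has constant eigenvalues $\lambda_1,\dots,\lambda_n$ with respect to $\omega_X$. Take $F=0$ and let $\varphi$ be a function of $\tau=|w|^2/\det h$. Then $\mu=\tau\varphi'(\tau)$ and, away from the zero section,
$$\pi^\ast\omega_X+i\partial\bar\partial\varphi=\pi^\ast\omega_X+\mu\,\pi^\ast\rho+\tau\mu'\,i\,\partial\log\tau\wedge\bar\partial\log\tau.$$
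Equation \eqref{MA} becomes $\mu'\prod_j(1+\lambda_j\mu)=1$. The normalized extension is thus given by
$$\tau=\int_0^\mu\prod_{j=1}^n(1+\lambda_jt)\,dt,\qquad \varphi=\int_0^\tau\mu(s)\,\frac{ds}{s}.$$

\appendix
\section{A Banach algebra of power series}

\begin{proof}[Proof of Lemma \ref{algebra}] For a formal power series $f$ in $x=(z,\bar z,w,\bar w)$ and for $r>0$, set
$$M_k(f)=\max_{|\alpha|=k}|\partial^\alpha f(0)|,\qquad \|f\|=\sum_{k\geq 0}M_k(f)\,\frac{r^k}{k!}.$$
Let $A$ consist of the series with $\|f\|<\infty$. It is an $\ell^1$-sum of finite-dimensional normed spaces, so it is complete and the Taylor coefficients are continuous on it. The Leibniz rule gives
$$M_k(fg)\leq\sum_{j=0}^k\binom kj M_j(f)M_{k-j}(g),$$
and hence $\|fg\|\leq\|f\|\,\|g\|$.

By the multinomial theorem, elements of $A$ converge absolutely for $\sum|x_j|\leq r$. Conversely, for a convergent series $f$, Cauchy's inequalities and $\alpha!\leq|\alpha|!$ give $M_k(f)\leq Ck!R^{-k}$ for some $C,R>0$, so that $f\in A$ whenever $r<R$. Thus $A$ contains the given finite set if $r$ is small.

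It remains to bound $DT$. A derivative of $Tu$ of order $k+2$ vanishes at $0$ unless it contains both $\partial_w$ and $\partial_{\bar w}$, and in that case it is a derivative of $u$ of order $k$. Therefore
$$M_k(DTu)\leq M_{k+2}(Tu)\leq M_k(u)$$
for all $k$, and $\|DTu\|\leq\|u\|$. \end{proof}

\end{document}
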